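\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\AR}{\operatorname{AR}}

\title{The anti-Ramsey number for linear forests of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $n$ larger than an absolute constant, we determine the anti-Ramsey number in $K_n$ of every linear forest with at least five and at most $n$ vertices. This extends Yuan's theorem on paths. For large forests we also find all extremal colorings.
\end{abstract}

\section{Introduction}

An edge-colored graph is \emph{rainbow} if no color appears on it twice. The \emph{anti-Ramsey number} $\AR(n,F)$ is the largest number of colors that can be used on the edges of $K_n$ without creating a rainbow copy of $F$.

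Erd\H{o}s, Simonovits and S\'os \cite{ESS} began the study of this function and conjectured its value for the $k$-vertex path $P_k$. Simonovits and S\'os \cite{SS} treated large $n$. Yuan \cite{Y} proved the whole conjecture: if $n\ge k\ge5$ and $b=\lfloor(k-3)/2\rfloor$, then $\AR(n,P_k)$ is the larger of $\binom{k-2}{2}+1$ and $\binom b2+b(n-b)+\epsilon$, where $\epsilon=1$ for odd $k$ and $\epsilon=2$ for even $k$.

A \emph{linear forest} is a vertex-disjoint union of paths. The forbidden forest $F$ will have no isolated vertices, and a component is \emph{odd} or \emph{even} according to its number of vertices. When $F$ is fixed and $n$ is large in terms of $F$, the value of $\AR(n,F)$ is known from the work of Gilboa and Roditty \cite{GR}, Fang, Gy\H{o}ri, Lu and Xiao \cite{FGLX}, and Xie and Yuan \cite{XY}. When $n$ is comparable with the order of $F$, it is known for special families. These include matchings \cite{S,CLT,FKSS,HY}, some forests with components of at most four vertices (see \cite{GL,GW}), and spanning forests with an isolated edge and no odd component \cite{G}. For the corresponding Tur\'an problem, the case of two paths and all $n$ was completed only recently \cite{DNYZ}.

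Let $F$ have $k$ vertices and $q$ odd components. Put $s=(k-q)/2$, so that $k/3\le s\le k/2$. For $n\ge k$ define
\[
(b,\epsilon)=\begin{cases}
(s-1,1)&\text{if $F$ has no even component},\\
(s-2,2)&\text{if $F$ has exactly one even component},\\
(s-2,1)&\text{otherwise},
\end{cases}
\]
\[
(\kappa,\epsilon')=\begin{cases}
(2,1)&\text{if $F$ has no component $P_2$},\\
(3,2)&\text{if $F$ has a component $P_2$ but no component $P_3$, and $n=k$},\\
(3,1)&\text{otherwise}.
\end{cases}
\]
There are two natural colorings; compare \cite{ESS,FGLX} and, for $\kappa=3$, \cite{CLT,HY}.

In a \emph{join coloring}, the edges meeting a set $W$ of $b$ vertices have distinct colors, and the other edges use exactly $\epsilon$ further colors. Deleting $b$ vertices from $F$ leaves more than $\epsilon$ edges: count all edges in the first two cases, and the edges of a maximum matching in the third. So there is no rainbow $F$.

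In a \emph{clique coloring}, the edges inside a set $Z$ of $k-\kappa$ vertices have distinct colors. If $\epsilon'=1$, all other edges get one new color, and every copy of $F$ uses it at least twice. If $\epsilon'=2$, let $x,y,z$ be the vertices outside $Z$. The edge $yz$ and the edges from $x$ to $Z$ get one new color, and the remaining edges get another. A rainbow $F$ would cover $x,y,z$ by two edges. Two such edges either have the same color or form a component $P_3$, so again there is no rainbow $F$.

Our main result is that these colorings are optimal beyond a threshold which does not depend on $F$.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that, for every $n\ge n_0$ and every linear forest $F$ on $k$ vertices with $5\le k\le n$,
\[
\AR(n,F)=\max\left\{\binom{k-\kappa}{2}+\epsilon',\ \binom b2+b(n-b)+\epsilon\right\}.
\]
If $k\ge n_0$, then every extremal coloring is a clique coloring or a join coloring.
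\end{theorem}

Thus, for every large linear forest, the value and the extremal colorings are determined in the whole range $n\ge k$. Already for paths, the second assertion goes beyond \cite{Y}. The formula is left open for finitely many pairs $(n,F)$, and our $n_0$ is very large. We expect the formula to hold for all $n\ge k\ge5$, as it does for paths, but we do not prove this. It fails for $n=k=4$, since the proper $3$-coloring of $K_4$ has no rainbow $2P_2$.

The proof first deals with colorings that have a very dense rainbow subgraph on almost $k$ vertices. Among the other colorings, we find the join structure directly when $F$ has few odd components. When $F$ has many, we remove one or two short components without decreasing $n-k$. Repeating this step leads to a bounded forest in a large complete graph.

\section{Notation and basic lemmas}

We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$. A \emph{representing graph} of a coloring of $K_n$ is a spanning subgraph with exactly one edge of each color. The \emph{$d$-core} of a graph is what remains after repeatedly deleting vertices of degree less than $d$. If every nonempty subgraph of $G$ has a vertex of degree at most $d$, and $|G|\ge d$, then
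\begin{equation}\label{eq:deg}
e(G)\le\sum_{i=0}^{|G|-1}\min\{i,d\}\le d|G|-d^2/2.
\end{equation}
Let $h(x,a)=ax-a(a+1)/2$. For integers $x\ge a\ge0$, this counts the edges of $K_x$ meeting a set of $a$ vertices. Put
\[
f_1(n,F)=\binom{k-\kappa}{2}+\epsilon',\qquad f_2(n,F)=h(n,b)+\epsilon,
\]
and let $ar(n,F)$ be the larger of these two numbers. We use the following known results.

\begin{theorem}[Erd\H{o}s and Gallai \cite{EG}]\label{thm:EG}
If $G$ contains no $P_{r+1}$, then $e(G)\le(r-1)|G|/2$. If $G$ has no cycle of length greater than $r\ge2$, then $e(G)\le r(|G|-1)/2$.
\end{theorem}

\begin{theorem}[\cite{SS,Y,GR,FGLX,XY}]\label{thm:fixed}
Let $F$ be a fixed linear forest with at least five vertices, and let $n$ be sufficiently large. Then $\AR(n,F)=f_2(n,F)$. If $F$ has at least two components and one of them is even, then every extremal coloring is a join coloring \cite{XY}.
\end{theorem}

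\begin{theorem}[Lidick\'y, Liu and Palmer \cite{LLP}]\label{thm:LLP}
Let $F\ne sP_3$ be a fixed linear forest with at least two components, all odd. For sufficiently large $n$, an $F$-free graph on $n$ vertices has at most $h(n,s-1)+1$ edges. In the case of equality it has $s-1$ vertices of degree $n-1$.
\end{theorem}

The next two lemmas are also known. We include their short proofs.

\begin{lemma}[P\'osa \cite{P}]\label{lem:posa}
Let $H$ be a graph with $|H|\ge3$. Let $M$ be a linear forest with $\ell$ edges and $V(M)\subseteq V(H)$, not necessarily a subgraph of $H$. If $H$ has minimum degree at least $(|H|+\ell)/2$, then $H\cup M$ has a Hamilton cycle containing $M$.
\end{lemma}

\begin{proof}
In the complete graph on $V(H)$, take a Hamilton cycle $x_1\dots x_rx_1$ containing $M$ with the fewest edges outside $H\cup M$. Suppose that $x_rx_1$ is such an edge. At least $\ell+1$ indices $i$ satisfy $x_1x_{i+1},x_ix_r\in E(H)$, and for one of them $x_ix_{i+1}\notin E(M)$. Using these two edges in place of $x_rx_1$ and $x_ix_{i+1}$ gives a better cycle.
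\end{proof}

\begin{lemma}[see \cite{XY}]\label{lem:small}
Let $n\ge9$. A coloring of $K_n$ with at least two colors has a rainbow $P_3$ and a rainbow $2P_2$. One with at least three colors has a rainbow $P_2\cup P_3$.
\end{lemma}

\begin{proof}
The first statement holds because the line graph of $K_n$ and its complement are connected. For the second, suppose that a coloring $c$ is a counterexample. Take three edges of distinct colors and an edge $e$ disjoint from them. Two of the three, say $f$ and $g$, have colors other than $c(e)$, so they are disjoint. Pick $x\in f$, $y\in g$ and $z\notin e\cup f\cup g$. If $c(xz)\ne c(f)$, then $f$, $xz$ and one of $e,g$ form a rainbow $P_2\cup P_3$. Hence $c(xz)=c(f)$, and likewise $c(yz)=c(g)$. Now $xzy$ and $e$ give a contradiction.
\end{proof}

The following lemma adapts Kopylov's disintegration method \cite{K} to colorings. Its rotation step is a path analogue of Yuan's inequality between circumference, minimum degree and clique number \cite{Y2}.

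\begin{lemma}\label{lem:core}
Let $n\ge k\ge20$, and let $G$ represent a coloring $c$ of $K_n$ with no rainbow $P_k$. Let $H$ be the $(k/2+10)$-core of $G$. Put $m=k-|H|$ if $H$ is nonempty, and $m=k/2$ otherwise. Then $0<m\le k/2$ and
\begin{equation}\label{eq:core}
e(G)\le \frac{k^2}{2}+m\left(n-\frac{3k}{2}+\frac m2\right)+10n.
\end{equation}
\end{lemma}

\begin{proof}
If $H$ is empty, use \eqref{eq:deg}. Otherwise let $H_1$ be a component of $H$. A connected graph of minimum degree $d$ has a Hamilton path or a $P_{2d+1}$. Hence $|H_1|=k-a$ with $0<a<k/2$. The $(a+1)$-core $G'$ of $G$ contains $H$.

Suppose that $y$ lies in a component of $G'$ not containing $H_1$. Pick $x\in V(H_1)$ and delete the edge of $G$ with color $c(xy)$. Then $H_1$ still has a Hamilton cycle by Lemma~\ref{lem:posa}, and we can greedily find a $P_a$ starting at $y$ in its component. Joining them by $xy$ gives a rainbow $P_k$. So $G'$ is connected.

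Suppose that $|G'|\ge k$. Let $P=x_1\dots x_r$ be longest among the paths of $G'$ containing $V(H_1)$. Then $r<k$, so fewer than $a$ vertices of $P$ lie outside $H_1$. The vertex $x_1$ has at least $a+1$ neighbors $x_i$ on $P$. For one of them $x_{i-1}\in V(H_1)$, and we replace $P$ by $x_{i-1}\dots x_1x_i\dots x_r$. After doing the same at the other end, both ends lie in $H_1$. Each then has more than $r/2$ neighbors on the path, so $V(P)$ spans a cycle. Since $G'$ is connected, this gives a longer path containing $V(H_1)$, a contradiction.

Thus $|G'|<k$. In particular $H=H_1$ and $a=m$. We can reach $H$ from $G$ by deleting $n-k$ vertices of degree at most $m$, and then $m$ vertices of degree less than $k/2+10$. Therefore $e(G)\le\binom{k-m}{2}+m(k/2+10)+m(n-k)$, which implies \eqref{eq:core}.
\end{proof}

The next lemma combines a standard use of depth-first search with the K\H{o}v\'ari--S\'os--Tur\'an count.

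\begin{lemma}\label{lem:dense}
Fix $\alpha>0$ and $j\ge1$, and let $k$ be sufficiently large. Let $G$ be a $P_k$-free graph on $n\ge k$ vertices, and let $L\subseteq V(G)$ meet at least $\alpha kn$ edges. Then $G$ contains a $K_{j,j+2}$ whose larger class lies in $L$.
\end{lemma}

\begin{proof}
List the vertices in the order in which a depth-first search finds them. Cut the list into at most $2n/k$ intervals of at most $k$ vertices. Every edge joins a vertex to one of its ancestors in the search forest. An ancestor of a vertex in an interval lies in that interval, or is one of the fewer than $k$ ancestors of its first vertex. Hence some set $S$ of at most $2k$ vertices spans at least $\alpha k^2/2$ edges meeting $L$. It follows that at least $\alpha k/8$ vertices of $L\cap S$ have at least $\alpha k/8$ neighbors in $S$. For large $k$ we have $\frac{\alpha k}{8}\binom{\lceil\alpha k/8\rceil}{j}>(j+1)\binom{2k}{j}$. So some $j$ vertices of $S$ have $j+2$ common neighbors in $L$.
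\end{proof}

From now on we fix
\[
\eta=1/200,\qquad \beta=10^{-6},\qquad \gamma=10^{-12},\qquad \theta=\gamma^2/10.
\]
Our last lemma is a calculation, which is given in Appendix~\ref{app}.

\begin{lemma}\label{lem:calc}
Let $n\ge k$, where $k$ is sufficiently large, and suppose that $q\ge\gamma k$. Let $Q_1,Q_2$ be two smallest odd components of $F$. Write $|Q_i|=2j_i+1$ and $j=j_1+j_2$. Then $j\le1/\gamma$, and the following hold.
\begin{itemize}
\item[(a)] Let $F'=F-Q_i$, $n'=n-j_i$ and $\lambda=h(n,j_i)$, where $i\in\{1,2\}$. Then $ar(n,F)-\lambda$ is greater than $f_1(n',F')$ and at least $f_2(n',F')$.
\item[(b)] Let $F'=F-Q_1-Q_2$, $n'=n-2j-2$ and $\lambda=(j-2)n+2k+(j+2)(k/2+\theta n)$. Then $ar(n,F)-\lambda>ar(n',F')$.
\end{itemize}
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}

\begin{definition}
Let $n\ge|F|$. A coloring of $K_n$ is \emph{bad for $F$} if it has at least $ar(n,F)$ colors, has no rainbow $F$, and is neither a clique coloring nor a join coloring.
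\end{definition}

\begin{lemma}\label{lem:base}
Let $F$ be a fixed linear forest with at least six components. For sufficiently large $n$, no coloring of $K_n$ is bad for $F$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:fixed} we may assume that all components are odd, so $b=s-1\ge5$. Let $G$ represent a bad coloring. If $F\ne sP_3$, Theorem~\ref{thm:LLP} gives a set $W$ of $b$ vertices of degree $n-1$. If $F=sP_3$, take a maximal family of disjoint copies of $P_3$ in $G$. It covers at most $3b$ vertices, and the other vertices span a matching. So the covered vertices meet at least $(b-1/2)n-O(1)$ edges. Hence $b$ of them have degree at least $2k$, and we let $W$ consist of these.

In both cases any rainbow $P_3$ in $K_n-W$ extends to a rainbow $F$, using edges of $G$ at $W$ that avoid its two colors. By Lemma~\ref{lem:small}, $K_n-W$ is monochromatic. As there are at least $h(n,b)+1$ colors, we have a join coloring, a contradiction.
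\end{proof}

\begin{proposition}\label{prop:step}
There is an absolute constant $k_0$ with the following property. Suppose that $|F|=k\ge k_0$ and $K_n$ has a coloring bad for $F$. Then $n\ge1.2k$. Moreover, there are a linear forest $F'$ with at least six components and an integer $n'$ such that $|F'|<k$, $n'-|F'|\ge n-k$, and $K_{n'}$ has a coloring bad for $F'$.
\end{proposition}

We first deduce Theorem~\ref{thm:main}. Choose $n_1$ so that, for $n\ge n_1$, Theorem~\ref{thm:fixed} and Lemma~\ref{lem:base} hold for all forests with fewer than $k_0$ vertices to which they apply. Let $n\ge n_0=\max\{k_0,6n_1\}$. The two constructions give $\AR(n,F)\ge ar(n,F)$, so Theorem~\ref{thm:fixed} settles $k<k_0$. If $k\ge k_0$ and a bad coloring exists, then $n-k\ge n/6\ge n_1$. Apply Proposition~\ref{prop:step} until the forest has fewer than $k_0$ vertices. The complete graph still has at least $n_1$ vertices, contrary to Lemma~\ref{lem:base}. So there is no bad coloring, and both assertions follow.

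\medskip

It remains to prove Proposition~\ref{prop:step}. Throughout, $k$ is sufficiently large and all implied constants are absolute. Let $c$ be bad for $F$, and let $G$ represent $c$. Since $F\subseteq P_k$, there is no rainbow $P_k$. Let $H$ and $m$ be as in Lemma~\ref{lem:core}.

\begin{claim}\label{cl:clique}
$m\ge\eta k$.
\end{claim}

\begin{proof}
Suppose that $m<\eta k$. By \eqref{eq:core} and $b\ge k/3-2$,
\[
kn/3-k^2/18-O(n)\le h(n,b)\le e(G)\le k^2/2+\eta k(n-k)+10n.
\]
Hence $n\le1.7k$.

Consider the rainbow graphs $J\supseteq H$ on at most $k$ vertices in which every vertex outside $H$ has at least $3\eta k$ neighbors in $H$. Choose one with the most vertices. Put $Z=V(J)$, $Y=V(K_n)\setminus Z$ and $p=k-|Z|$. Then $0\le p\le m$ and $p\le|Y|\le0.705k$. We need two properties.

\smallskip
(P1) \emph{Let $M$ be a linear forest with vertices in $Z$ and at most $p+2$ edges. If $J'$ is obtained from $J$ by deleting at most three edges, then $J'\cup M$ has a Hamilton cycle containing $M$.}
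\smallskip

To see this, add edges of $J'$ to $M$ until each of the $m-p$ vertices of $Z\setminus V(H)$ has degree two, using a new vertex of $H$ for each edge. This is possible since $2m+4<3\eta k-3$. Suppressing those $m-p$ vertices gives a linear forest with vertices in $H$ and at most $m+2$ edges. Apply Lemma~\ref{lem:posa} to it and $H\cap J'$, and restore the suppressed vertices.

Call a linear forest $N\subseteq K_n$ without isolated vertices a \emph{cover} if it has exactly $p$ vertices in $Y$, all its edges meet $Y$, and its components satisfy the following condition. Apart from one optional component consisting of an edge inside $Y$, allowed only when $\kappa=3$, every component has an end in $Z$ and at most two have an end in $Y$.

\smallskip
(P2) \emph{There is no rainbow cover that shares at most two colors with $J$.}
\smallskip

Indeed, given such a cover, set aside the optional edge and cut off the at most two end segments lying in $Y$. Let $z_1,z_2\in Z$ be the vertices at which they were attached; in place of a missing segment use a new vertex of $Z$. Suppress the remaining vertices of $Y$ and add $z_1z_2$. This gives a linear forest $M$ with at most $p+1$ edges. Apply (P1), deleting the shared colors from $J$. Open the cycle at $z_1z_2$ and restore the cover. We obtain a rainbow $P_k$, or a rainbow $P_2\cup P_{k-2}$ with $\kappa=3$. Either contains $F$, which proves (P2).

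If $p<\kappa$, there is a cover with at most one edge, contrary to (P2).

Let $p=\kappa=2$. By (P2), any two disjoint edges between $Y$ and $Z$ have the same color. So do the two edges of any path $yy'z$ with $y,y'\in Y$ and $z\in Z$. Hence all edges meeting $Y$ have one color. Since $e(G)\ge f_1(n,F)$, the coloring is a clique coloring, a contradiction.

Let $p=\kappa=3$. By (P2), $c(yz)=c(y'y'')$ for all distinct $y,y',y''\in Y$ and all $z\in Z$. Thus the edges from $y$ to $Z$ have a common color $\varphi(y)$. If $\varphi$ is constant, as it must be when $|Y|\ge4$, we finish as before. So $Y=\{y_1,y_2,y_3\}$ and $n=k$. If $\varphi$ takes three values, delete these colors from $J$ and apply (P1) to a path $M=z_2z_1z_3$. Replacing the edges of $M$ by the three edges $y_iz_i$ gives a rainbow $P_2\cup P_{k-2}$, a contradiction. If $\varphi$ takes two values, then $Y$ spans a rainbow $P_3$, and (P1) gives a rainbow $P_3\cup P_{k-3}$. Hence $F$ has no component $P_3$, and $\epsilon'=2$. Now $e(G)\ge f_1(n,F)$ again forces a clique coloring.

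Finally, let $\mu=p-\kappa\ge1$. Choose a representing graph $G^*\supseteq J$ in which a color is represented inside $Y$ only if it appears on no edge meeting $Z$. For the rest of this proof, adjacency refers to $G^*$. By the choice of $J$, each vertex of $Y$ has fewer than $3\eta k$ neighbors in $H$, and so fewer than $4\eta k$ in $Z$.

Let $B$ consist of the $\min\{2p,|Y|\}$ vertices of $Y$ with the most neighbors in $Z$. Let $d$ be the largest number of neighbors in $Z$ of a vertex of $Y\setminus B$, with $d=0$ if $Y=B$. By averaging, some $z_0\in Z$ has at most $p/20$ neighbors in $B$. Let $r$ be the order of a longest path in $G^*[Y]$, and put
\[
\rho=\kappa-1\ \text{ if } r=1,\qquad \rho=\min\{p,\max\{r,\kappa\}\}\ \text{ if } r\ge2.
\]
We define a forest $N_0$ with $\rho$ vertices in $Y$.
\begin{itemize}
\item If $\kappa=2$, take a $P_\rho$ in $G^*[Y]$ and an edge $e$ of $K_n$ from one of its ends to $z_0$.
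\item If $\kappa=3$ and $r\ge2$, take a $P_2\cup P_{\rho-2}$ in $G^*[Y]$ and an edge $e$ of $K_n$ from an end of the second path to $z_0$.
\item If $\kappa=3$ and $r=1$, take any edge $e$ of $K_n[Y]$.
\end{itemize}
By the choice of $G^*$, the forest $N_0$ is rainbow. Let $f$ be the edge of $G^*$ with color $c(e)$.

Suppose that $d\ge p-\rho$. If $\rho=p$, then $N_0$ contradicts (P2). Otherwise $d\ge1$ and $|B|=2p$. Since $2p-\rho-2-p/20\ge p-\rho$, we can choose $y_1,\dots,y_{p-\rho}\in B$ outside $N_0$ and $f$, none adjacent to $z_0$. Each $y_i$ has at least $i$ neighbors in $Z$.

Join $y_1$ to one of these neighbors. Then join each of $y_2,y_3,\dots$ in turn to two neighbors in $Z$, keeping the chosen edges a linear forest. To see that this is possible, suppose that this forest has $t$ components when we reach $y_i$. It has $i-1-t$ vertices of degree two in $Z$, so at least $t+1$ neighbors of $y_i$ have degree at most one in it. If $t\ge2$, two of these are not ends of the same component. This also holds if $t=1$, since the only component then has $y_1$ as an end. The resulting forest and $N_0$ form a rainbow cover, in which only $e$ can have a color of $J$. This contradicts (P2).

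Therefore $d\le p-\rho-1$. In particular $\rho<p$, so the definition of $\rho$ gives $\rho\ge\kappa-1+(r-1)/2$. It follows that $d+(r-1)/2\le\mu$. By Theorem~\ref{thm:EG} and $p\le4\mu$, the number of edges of $G^*$ meeting $Y$ is at most
\[
8\eta kp+\left(d+\frac{r-1}{2}\right)|Y|\le(0.16+0.705)\mu k<\mu(k-p).
\]
Hence $e(G^*)<\binom{k-p}{2}+\mu(k-p)\le\binom{k-\kappa}{2}$, a contradiction.
\end{proof}

By \eqref{eq:core}, we have $k^2/2-O(k)\le e(G)\le k^2/2+m(n-5k/4)+10n$. With Claim~\ref{cl:clique} this gives
\begin{equation}\label{eq:n}
n\ge1.24k.
\end{equation}
We now distinguish two cases according to the number of odd components.

\medskip
\noindent\textbf{Case 1. $q<\gamma k$.}
\medskip

We show that this case cannot occur. Here $(1/2-\gamma)k\le b\le k/2-1$, so
\begin{equation}\label{eq:h}
h(x,b)\ge(1/2-\gamma)kx-k^2/8\qquad(x\ge0).
\end{equation}
Put $n^*=\max\{n,5k/4\}$. Using $f_2$ if $n^*=n$ and $f_1$ otherwise, we get $e(G)\ge(1/2-\gamma)kn^*-k^2/8$. Comparing this with \eqref{eq:core}, with $n^*$ in place of $n$, yields
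\[
(k/2-m)(n^*-5k/4+m/2)\le2\gamma kn^*.
\]
The second factor is at least $2\eta n^*/5$ by Claim~\ref{cl:clique}. Hence $|H|\le(1/2+1000\gamma)k$, and every nonempty subgraph of $G$ has a vertex of degree at most $(1/2+1000\gamma)k$. By \eqref{eq:deg},
\begin{equation}\label{eq:sparse}
\text{any $x\ge0.6k$ vertices span at most $(1/2+1000\gamma)kx-k^2/8$ edges of $G$.}
\end{equation}

Let $\delta=(1/2-\beta)k$, and let $G'$ be the $\delta$-core of $G$. Then $|G'|\ge1.2k$. Otherwise, at some stage of the deletion exactly $x=\lceil1.2k\rceil$ vertices remain. By \eqref{eq:h} they span at least
\[
(1/2-\gamma)kx-k^2/8+(\beta-\gamma)k(n-x)
\]
edges. This contradicts \eqref{eq:sparse}, as $n-x\ge0.03k$ by \eqref{eq:n}. Since $\delta<b$, we also have
\begin{equation}\label{eq:Gprime}
e(G')\ge h(|G'|,b)+\epsilon,\quad\text{with strict inequality if }G'\ne G.
\end{equation}
For the rest of Case 1, adjacency refers to $G'$.

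By \eqref{eq:h} and \eqref{eq:Gprime}, some component $G_1$ of $G'$ has at least $0.39k|G_1|$ edges. Then $|G_1|>0.78k$, and \eqref{eq:sparse} forces $|G_1|>k$. Let $C$ be any longest cycle of $G_1$. By Theorem~\ref{thm:EG}, $0.78k\le|C|<k$.

\begin{claim}\label{cl:dom}
$G_1=G'$, and $G'-V(C)$ has no edges.
\end{claim}

\begin{proof}
Suppose that a longest path in $G_1-V(C)$ has $r\ge2$ vertices, and let $u,v$ be its ends. Let $N_u,N_v$ be their neighborhoods on $C$. Each has size at least $\delta-r+1$. If one of them has size at most one, the vertices of the path contain a cycle of length at least $\delta$. Connecting this cycle to $C$ gives a $P_k$. So both have size at least two.

Put $N=N_u\cup N_v$ and $z=|N_u\cap N_v|$. The vertices of $N$ divide $C$ into $|N|$ arcs. As $C$ is longest, every arc has an interior vertex, and an arc with one end in $N_u$ and the other in $N_v$ has at least $r$. There are at least $\max\{2,z\}$ arcs of the latter kind. Hence
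\[
|C|\ge2|N|+z+2(r-2)=|N|+|N_u|+|N_v|+2(r-2)\ge3\delta-r-1.
\]
The path and $C$ together now give a path on $|C|+r>k$ vertices. Thus $G_1-V(C)$ has no edges.

Take $v\in V(G_1)\setminus V(C)$. It has at least $\delta$ neighbors on $C$, no two consecutive. Suppose that $y\in V(G')\setminus V(G_1)$, and delete the edge of $G'$ with color $c(vy)$, if there is one. Then $v$ still starts a path on at least $2\delta-2$ vertices in $G_1$, and $y$ starts a path on at least $\delta-1$ vertices outside $G_1$. Joining them by $vy$ gives a rainbow $P_k$, a contradiction.
\end{proof}

Fix $v\in V(G')\setminus V(C)$. Let $S$ be the set of vertices of $C$ whose predecessor and successor are both adjacent to $v$. Counting the arcs between neighbors of $v$ gives $|S|\ge3\delta-|C|$. The set $S\cup\{v\}$ is independent, since $C$ is longest. Replacing a vertex of $S$ by $v$ gives another longest cycle, to which Claim~\ref{cl:dom} applies. So, with $T=V(C)\setminus S$, the set $I=V(G')\setminus T$ is independent. Moreover,
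\[
\delta\le|T|\le2|C|-3\delta\le(1/2+3\beta)k,\qquad |I|\ge0.69k.
\]

Let $T_0$ be the set of vertices of $T$ with at least $0.99|I|$ neighbors in $I$. Let $W\supseteq T_0$ be the set of those with at least $0.04k$ neighbors in $I$, and put $Y=V(G')\setminus W$. Each vertex of $I$ misses at most $4\beta k$ vertices of $T$. Hence
\[
|T\setminus T_0|\le400\beta k,\qquad s-|T_0|\le0.001k.
\]
Consequently each vertex of $Y$ has at most $0.05k$ neighbors outside $T_0$. It has at least $0.44k$ neighbors in $T_0$, and any two vertices of $Y$ have at least $0.37k$ common neighbors in $T_0$.

Number the vertices along each component of $F$, starting from $1$, and let $A$ be the set of the $s$ vertices with even numbers. Call $R\subseteq A$ \emph{scattered} if $|R|\le0.001k$ and no two of its vertices have a common neighbor in $F$. A scattered set extends greedily to one of any larger size up to $0.001k$. Let $F_R$ be the forest formed by the edges of $F$ meeting $R$. If $R$ is scattered, then $F_R$ has $|R|$ components, each a $P_2$ or a $P_3$.

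\begin{claim}\label{cl:embed}
If $R$ is scattered and $|R|\ge s-|W|$, then $K_n[Y]$ contains no rainbow $F_R$.
\end{claim}

\begin{proof}
Suppose that there is such a copy. Delete from $G'$ the at most $0.002k$ edges having its colors. We extend the copy to $F$ using the remaining edges of $G'$, always choosing unused vertices.

Extend $R$ to a scattered set $R'$ of size $\max\{|R|,s-|T_0|\}$. Since $|R'\setminus R|\le|W\setminus T_0|$, we can embed $R'\setminus R$ in $W\setminus T_0$, and then the neighbors of these vertices in $I$. At most $0.002k$ vertices of $A\setminus R'$ now have an embedded neighbor. Each has at most two such neighbors, all in $Y$, so we can embed these vertices greedily in $T_0$. Embed the rest of $A\setminus R'$ arbitrarily in $T_0$, which is possible as $|A\setminus R'|\le|T_0|$.

Each remaining vertex of $F$ has at most two neighbors, all embedded in $T_0$. It therefore has at least $0.98|I|-0.002k>0.6k$ possible images in $I$. At most $k-s+|R|<0.6k$ vertices of $I$ are ever used. So we obtain a rainbow $F$, a contradiction.
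\end{proof}

If $|W|\ge s$, then $R=\emptyset$ contradicts Claim~\ref{cl:embed}. If $|W|=s-1>b$, then $F$ has an even component. Letting $R$ consist of its last vertex gives $F_R=P_2$, again a contradiction. Thus $|W|\le b$.

Suppose that $|W|=b-a$ with $a\ge1$. By \eqref{eq:Gprime},
\[
e(G'[Y])\ge h(|G'|,b)-h(|G'|,b-a)\ge a(|G'|-b)\ge0.7ak.
\]
By Claim~\ref{cl:embed}, a maximal family of disjoint copies of $P_3$ in $G'[Y]$ has fewer than $s-|W|\le3a$ members. The edges of $G'[Y]$ avoiding this family form a matching, and each of them meets $T\setminus W$. Hence $e(G'[Y])\le9a\cdot0.05k+400\beta k<0.7ak$, a contradiction.

So $|W|=b$. There is a scattered set $R$ of size $s-b$ such that $F_R$ is $P_3$, $P_2\cup P_3$ or $2P_2$, according as $F$ has no, one, or at least two even components. By Claim~\ref{cl:embed} and Lemma~\ref{lem:small}, $K_n[Y]$ has at most $\epsilon$ colors. Now \eqref{eq:Gprime} shows that $G'=G$, that every edge of $K_n$ meeting $W$ lies in $G$, and that $e(G[Y])=\epsilon$. Thus $c$ is a join coloring, a contradiction.

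\medskip
\noindent\textbf{Case 2. $q\ge\gamma k$.}
\medskip

Call a vertex \emph{low} if its degree in $G$ is at most $k/2+\theta n$.

\begin{claim}\label{cl:low}
At least $\theta^2kn/8$ edges of $G$ meet low vertices.
\end{claim}

\begin{proof}
List the vertices outside $H$ in the order of their deletion, followed by those of $H$. Each vertex outside $H$ has fewer than $k/2+10$ later neighbors. Put $t=\lceil\theta k/4\rceil$, and suppose that at least $t$ vertices outside $H$ are not low. Each of the first $t$ of them has at least $\theta n-10-t\ge\theta n/2$ low neighbors, and the claim follows.

Otherwise, by Claim~\ref{cl:clique}, at most $(1-\eta/2)k$ vertices of $G$ are not low. They span at most $(1-\eta/2)^2k^2/2\le(1-\eta/2)e(G)$ edges. Since $e(G)\ge bn/2\ge kn/7$, at least $\eta kn/14$ edges meet low vertices.
\end{proof}

Let $Q_1,Q_2,j_1,j_2,j$ be as in Lemma~\ref{lem:calc}. As $j\le1/\gamma$, Claim~\ref{cl:low} and Lemma~\ref{lem:dense} give a complete bipartite subgraph of $G$ with classes $W$ and $U$, where $|W|=j$ and $U$ consists of $j+2$ low vertices. Split $W$ into sets $W_1,W_2$ of sizes $j_1,j_2$. As in \cite{BK,LLP}, a set with many common neighbors can be reserved for one component. If neither set has many, then few enough edges meet $W$ that we can afford to reserve $U$ as well.

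\begin{itemize}
\item[(a)] Suppose that some $W_i$ has more than $k$ common neighbors in $G$. Put $X=W_i$ and $F'=F-Q_i$. At most $h(n,j_i)$ edges of $G$ meet $X$.
\item[(b)] Otherwise put $X=W\cup U$ and $F'=F-Q_1-Q_2$. The degrees in $W_i$ sum to at most $(j_i-1)n+k$. So at most $(j-2)n+2k+(j+2)(k/2+\theta n)$ edges of $G$ meet $X$.
\end{itemize}

Let $n'=n-|X|$. In both cases $n'-|F'|\ge n-k$, and $F'$ has at least $\gamma k-2\ge6$ components. We merge colors as in \cite{GR,FGLX}. Define a coloring $c'$ of $K_n-X$ by keeping the colors represented in $G-X$ and giving all other edges one extra color.

Suppose that $c'$ has a rainbow $F'$. This copy is rainbow under $c$, and at most one edge of $G$ meeting $X$ has a color used on it. Delete that edge from $G$. In (a), at least $j_i+1$ common neighbors of $W_i$ remain outside the copy, and with $W_i$ they give $Q_i$. In (b), $K_{j,j+2}$ minus any edge still contains $Q_1\cup Q_2$. Either way $c$ has a rainbow $F$. Hence $c'$ has no rainbow $F'$.

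By Lemma~\ref{lem:calc}, $c'$ has at least $ar(n',F')$ colors and more than $f_1(n',F')$ colors. So it is not a clique coloring. If it is a join coloring, it has exactly $f_2(n',F')$ colors. Then Lemma~\ref{lem:calc} shows that we are in (a), that all edges of $K_n$ meeting $X$ lie in $G$, and that the extra color is not used. But this makes $c$ a join coloring for $F$. Therefore $c'$ is bad for $F'$. This proves Proposition~\ref{prop:step}, and with it Theorem~\ref{thm:main}. \qed

\appendix
\section{Proof of Lemma~\ref{lem:calc}}\label{app}

Since $Q_1,Q_2$ are the smallest of the $q$ odd components, $j\le2s/q\le1/\gamma$. Removing them does not change $\kappa$ or $\epsilon$. It changes $b$ to $b'=b-j_i$ in (a), and to $b'=b-j$ in (b).

Put $\nu=k^2/(2s)+s/2$. As $k/3\le s\le k/2$, we have
\begin{equation}\label{eq:nu}
\nu\ge5k/4,\qquad \nu+s\le2k,\qquad 2(\nu-k)=(k-s)(1+q/s)\ge(1+2\gamma)(k-s).
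\end{equation}
Let $x_0$ be the real number with $h(x_0,b)+\epsilon=f_1(n,F)$, and let $x=\max\{n,x_0\}$. Then $x_0=\nu+O(1)$, $x\ge1.2k$ and $ar(n,F)=h(x,b)+\epsilon$. Define
\[
\Delta(y)=h(y,b)-h(y-n+n',b')=
\begin{cases}
h(y,j_i)&\text{in (a)},\\
h(y,j)+(j+2)(b-j)&\text{in (b)}.
\end{cases}
\]

In (a) it is clear that $\lambda\le\Delta(x)$. In (b), using $n\le x$ and $k/2-s=q/2$,
\[
\Delta(x)-\lambda\ge2(x-k)-(j+2)q/2-(j+2)\theta x-O(1).
\]
By $jq\le2s$ and \eqref{eq:nu},
\[
(j+2)q/2\le s+q=k-s\le2(1-\gamma)(x-k)+O(1).
\]
Also $x-k\ge x/6$ and $(j+2)\theta\le\gamma/5$. Hence $\Delta(x)-\lambda\ge\gamma x/3-\gamma x/5-O(1)>0$. In both cases we conclude that
\begin{equation}\label{eq:final}
ar(n,F)-\lambda\ge h(x-n+n',b')+\epsilon\ge f_2(n',F'),
\end{equation}
and the first inequality is strict in (b).

Since $x\ge x_0$, the middle term of \eqref{eq:final} is at least $f_1(n,F)-\Delta(x_0)$. Put $k'=|F'|$. By \eqref{eq:nu},
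\[
\Delta(x_0)=
\begin{cases}
j_i\nu+O(1)\le2j_ik+O(1)&\text{in (a)},\\
j(\nu+s)+2s+O(1)\le(2j+1)k+O(1)&\text{in (b)}.
\end{cases}
\]
So $\Delta(x_0)\le(k-k'-1)k+O(1)$ in both cases. On the other hand,
$f_1(n,F)-f_1(n',F')=(k-k')k+O(1)$. Therefore
\[
ar(n,F)-\lambda\ge f_1(n',F')+k-O(1)>f_1(n',F'),
\]
as required. \qed

\end{document}
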